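\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\pn}{\stackrel{\P}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}

\title{Universal estimation of the conditional variance in semimartingale limit theorems: linear time and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
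\maketitle

\begin{abstract}
The conditional variance in a high-frequency central limit theorem may be driven by the volatility, by the jumps, or by both. Vetter (2020) showed for power variations that a single formula, which involves nothing but the test function, estimates it consistently in all three regimes. His estimator has two tuning sequences, a combinatorial cost and no known rate. We construct a universal estimator which has no tuning sequence and is computed from $n$ observations in $O(n)$ operations. It is consistent for a large class of test functions in any dimension, for c\`adl\`ag volatility, and when the process and its volatility jump together. In the last case the limit is not mixed normal, and the same construction estimates its whole conditional law. If the volatility is a non-degenerate It\^o semimartingale, the error is of order $n^{-1/2}$ in the continuous regime, and of order $n^{-1/4}$ in the other two regimes for jumps of index at most $4/3$. We prove that no estimator, universal or not, improves on these rates.
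\end{abstract}

\medskip
\textit{Keywords and Phrases:} Asymptotic conditional variance; common jumps; high-frequency statistics; It\^o semimartingale; optimal rate; stable convergence

\section{Introduction}

Many statistics for a discretely observed semimartingale $X$ are sums of a test function over the increments of $X$. Realized variance and power variations are the standard examples. Their limit theory was developed by \cite{bgjps} and \cite{jacod}, among others, and is collected in \cite{JP}. The rescaled estimation error converges stably in law, and the conditional variance $V$ of the limit is a functional of the unobserved path. It has to be estimated before the limit theorem can be used.

The traditional way is to derive a formula for $V$ and to estimate its ingredients. When jumps contribute, this means estimating the spot volatility next to each jump, with a local window and usually a threshold; see \cite{AJ}, \cite{veraart} and Section 9.5 of \cite{JP}. Each new statistic then needs its own variance estimator. A \emph{universal} estimator, by contrast, only evaluates the given test function and is not told what $V$ looks like. The observed asymptotic variance of \cite{MZ} and the subsampler of \cite{CPTV} are of this kind, but \cite{vetter} showed that both fail once jumps enter the limit.

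\cite{vetter} also proved that the obstacle can be overcome. His main result, Theorem 3.10, gives one estimator which is consistent for power variations of a continuous process, for powers $p>3$ of a process with jumps, and for realized variance. It averages over all subsets of size $\ell_n$ in each window of $k_n$ increments, where $\ell_n\to\infty$ and $k_n/\ell_n\to\infty$, and he points out that this makes it impractical. The theorem gives no rate, and it excludes common jumps of $X$ and its volatility. We know of no later universal estimator which covers the three regimes.

This leaves open whether universality must be paid for in computing time or in accuracy. We show that it need not. Our estimator compares the test function at the sum and at the difference of two increments, and it pairs each increment with a number of neighbours proportional to its own size. It takes linear time, and there is no bandwidth or threshold to choose. We prove that it is consistent for every power $p>0$ and for general multivariate test functions, with common jumps allowed. We also prove that it yields asymptotically exact confidence intervals when the limit is not mixed normal. Under a smoothness condition on the volatility and a bound on the jump activity, it converges at the best possible rate in each of the three regimes.

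Section \ref{sec:setting} describes the model. Section \ref{sec:results} recalls the limit theory and the earlier estimators, and then presents the new estimator together with upper and lower bounds. Section \ref{sec:concl} lists what remains open, and Section \ref{sec:proofs} contains the proofs.

\section{Setting}\label{sec:setting}

On a filtered probability space $(\Omega,\F,(\F_t)_{t\ge0},\P)$ let $X$ be the $d$-dimensional It\^o semimartingale
\begin{multline*}
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+\int_0^t\!\!\int\delta(s,z)\Ind_{\{|\delta(s,z)|\le1\}}(\mu-\nu)(ds,dz)\\
+\int_0^t\!\!\int\delta(s,z)\Ind_{\{|\delta(s,z)|>1\}}\mu(ds,dz).
\end{multline*}
Here $W$ is a $d$-dimensional Brownian motion, $\mu$ is a Poisson random measure on $\R_+\times\R$ with $\sigma$-finite compensator $\nu(ds,dz)=ds\,\lambda(dz)$, and $\delta$ is predictable. We put $c=\sigma\sigma^\top$ and $\De X_s=X_s-X_{s-}$, and we call $X$ continuous if $\delta=0$. All norms $|\cdot|$ are Euclidean, and $\langle A,B\rangle=\operatorname{tr}(A^\top B)$.

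The process is observed at $t_i=i\De_n$, $i=0,\dots,n$, with $\De_n=1/n$. We write $I_i=(t_{i-1},t_i]$ and
\[
x_i=\De_i^nX=X_{t_i}-X_{t_{i-1}},\qquad \xi_i=\sqrt n\,x_i .
\]
For $i\notin\{1,\dots,n\}$ we set $x_i=\xi_i=0$.

The first condition depends on an index $r\in[1,2]$. Consistency only needs the weakest case $r=2$.

\begin{condition}\label{c:basic}
The process $b$ is predictable and locally bounded, and $\sigma$ is adapted and c\`adl\`ag. There are stopping times $\tau_m\uparrow\infty$ and deterministic functions $\gamma_m$ with $\int\gamma_m^r\,d\lambda<\infty$ such that $1\wedge|\delta(s,z)|\le\gamma_m(z)$ for $s\le\tau_m$.
\end{condition}

The second condition is used for rates only.

\begin{condition}\label{c:vol}
The matrices $c_t$ and $c_{t-}$ are invertible. There are stopping times $\tau_m\uparrow\infty$ and constants $K_m$ such that, for all bounded stopping times $T$ and all $s>0$,
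\[
\E\Big[1\wedge\sup_{u\le s}|c_{(T+u)\wedge\tau_m}-c_{T\wedge\tau_m}|^2\,\Big|\,\F_T\Big]\le K_ms .
\]
\end{condition}

This inequality holds whenever $\sigma$ is an It\^o semimartingale with locally bounded characteristics. Leverage effects and common jumps of $X$ and $\sigma$ are allowed throughout.

\section{Results}\label{sec:results}

\subsection{Limit theorems for functionals of increments}

We consider the statistics
\[
U_n=\sum_{i=1}^nf_{\De_n}(x_i),
\]
where $f_h:\R^d\to\R$, $0<h\le1$, is the Borel function applied to an increment over a time span $h$. The family $(f_h)$ should have a limit on the scale $\sqrt h$ of Brownian increments and, if there are jumps, on the unit scale as well.

\begin{condition}\label{c:f}
As $h\to0$, the functions $g_h(x)=h^{-1}f_h(\sqrt h\,x)$ converge locally uniformly to a continuous even function $g$. In addition, one of the following holds.
\begin{itemize}
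\item[(i)] $X$ is continuous, and $|g_h(x)|\le C(1+|x|)^q$ for some $C$ and $q$. We then put $\varphi=0$.
\item[(ii)] Each $f_h$ is $C^1$ on $\R^d\setminus\{0\}$, and $\nabla f_h$ converges locally uniformly on this set to a function $\varphi$. We put $\varphi(0)=0$. For every $K$ there is a $C_K$ with
\begin{equation}\label{eq:dom}
|f_h(x+y)-f_h(x-y)|\le C_K(h+|x||y|)\qquad\text{for }|x|\le K,\ |y|\le2|x| .
\end{equation}
\end{itemize}
\end{condition}

Taking $y=x$ in \eqref{eq:dom} shows that $g$ grows at most quadratically. Letting $h\to0$ and then $y\to0$ shows that $|\varphi(x)|\le C_K|x|$ for $|x|\le K$.

\begin{example}\label{ex:f}
For continuous $X$, part (i) covers $f_h(x)=h^{1-p/2}|x|^p$ for every $p>0$. For arbitrary $X$, part (ii) covers:
\begin{itemize}
\item[(a)] $f_h(x)=h^{1-p/2}|x|^p$ with $0<p<2$, where $g(x)=|x|^p$ and $\varphi=0$;
\item[(b)] $f_h=f$ for any $C^2$ function with $f(0)=0$ and $\nabla f(0)=0$, where $g(x)=\frac12x^\top\nabla^2f(0)x$ and $\varphi=\nabla f$. This includes $|x|^p$ for all $p\ge2$, realized covariances and odd powers such as $x^3$;
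\item[(c)] the realized Laplace transform $f_h(x)=h\cos(u^\top x/\sqrt h)$ of \cite{TT}, where $\varphi=0$;
\item[(d)] smoothly truncated realized variance, $f_h(x)=|x|^2\vartheta(x/h^\varpi)$, with $0<\varpi<1/2$ and $\vartheta\in C^1_c$ equal to one near zero. Here $g(x)=|x|^2$ and $\varphi=0$.
\end{itemize}
\end{example}

The letters $N,N'$ denote independent standard normal variables of the appropriate dimension, independent of everything else. Put $\rho(\Sigma)=\Var g(\Sigma^{1/2}N)$ and, with $c_{s+}=c_s$,
\[
V^c=\int_0^1\rho(c_s)\,ds,\qquad J_s^\pm=\varphi(\De X_s)^\top c_{s\pm}\,\varphi(\De X_s).
\]
Let $(S_m)$ enumerate the jump times of $X$ in $[0,1]$, and let $(\kappa_m)$ be independent uniform variables on $[0,1]$, independent of $\F$. Define
\begin{equation}\label{eq:V}
\Lambda=V^c+\sum_m\big(\kappa_mJ^-_{S_m}+(1-\kappa_m)J^+_{S_m}\big),\qquad
V=\E[\Lambda|\F]=V^c+\frac12\sum_{s\le1}(J_s^-+J_s^+).
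\end{equation}
If $U$ is the limit in probability of $U_n$, the centred central limit theorems have the form
\begin{equation}\label{eq:clt}
\sqrt n\,(U_n-U)\longrightarrow\sqrt\Lambda\,N\quad\text{stably in law}.
\end{equation}
For instance, let $d=1$. Under Condition \ref{c:basic}, \eqref{eq:clt} holds for $f_h(x)=|x|^p$ with $p>3$ or $p=2$. It holds for $f_h(x)=h^{1-p/2}|x|^p$ if $X$ is continuous and $\sigma$ is a sufficiently regular positive It\^o semimartingale. See Theorems 5.1.2, 5.4.2 and 5.3.6 of \cite{JP}. These are the three regimes mentioned above.

The conditional variance of the limit is $V$. If $X$ and $\sigma$ have no common jumps, then $\Lambda=V$. Otherwise the limit is in general not conditionally normal, and $V$ alone does not determine its quantiles.

\subsection{Earlier universal estimators}

\cite{MZ} compare versions of $U_n$ computed on adjacent blocks. \cite{CPTV} compare $U_n$ with versions computed on subsamples, and they obtain an error of order $n^{-1/3}$ for smooth test functions and continuous $X$. They also record, in their equation (3.3), an automatic estimator based on sample autocovariances with error $n^{-1/2}$. In the continuous regime alone, therefore, the rate $n^{-1/2}$ is not new. The difficulty is that all these methods compare a term which contains a given jump with a term which does not.

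\cite{vetter} avoids this by letting each jump appear on both sides of the comparison. With $k=k_n$ and $\ell=\ell_n$, his estimator is
\[
V_n^{k,\ell}=\frac n{\ell(\ell-1)}\sum_{i=0}^{n-k}\binom k\ell^{-1}\sum_{\substack{A\subset\{i+1,\dots,i+k\}\\|A|=\ell}}\Big(f_{\ell\De_n}\Big(\sum_{j\in A}x_j\Big)-\sum_{j\in A}f_{\De_n}(x_j)\Big)^2 .
\]
He shows that $\ell=2$ works for jumps but not for general powers of a continuous process, and that $\ell=k$ works for continuous processes but not for jumps. The next example quantifies how large $\ell$ has to be.

\begin{example}\label{ex:bias}
Let $X$ be a one-dimensional Brownian motion and $f_h(x)=h^{1-p/2}|x|^p$ with $p\ne2$. There is a $C_p>0$ such that
\[
\frac n{n-k+1}\,\E[V_n^{k,\ell}]\ge V+\frac{C_p}\ell\qquad\text{for all }2\le\ell\le k\le n.
\]
So even after correcting for the edge effect, a bias of order $n^{-1/2}$ requires $\ell$ to be at least of order $\sqrt n$. For $k\ge2\ell$ each window then contributes $\binom k\ell\ge2^\ell$ terms.
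\end{example}

\subsection{A universal estimator in linear time}

We keep Vetter's principle that a jump must appear on both sides, and we use pairs, as in his case $\ell=2$. The comparison is different: we set the sum of two increments against their difference. Two weights are needed. For $x,y\in\R^d$ and $l\ge1$ let
\[
w(x,y)=1\wedge\Big(\frac{2|x|-|y|}{|x|+|y|}\Big)^+,\qquad a_l(x)=\frac{1\wedge(|x|+2-l)^+}{1+|x|},
\]
with $w(0,0)=1/2$. The first weight assigns a pair to its larger member. It satisfies $w(x,y)+w(y,x)=1$, and away from the origin it equals $1$ for $|y|\le|x|/2$ and $0$ for $|y|\ge2|x|$. The second weight is the uniform average over a window of real length $1+|x|$, so $\sum_la_l(x)=1$. Define
\begin{equation}\label{eq:vi}
v_i^\pm=\frac n4\sum_{l\ge1}a_l(\xi_i)\,w(x_i,x_{i\pm l})\big(f_{2\De_n}(x_i+x_{i\pm l})-f_{2\De_n}(x_i-x_{i\pm l})\big)^2
\end{equation}
and
\[
V_n=\frac12\sum_{i=1}^n(v_i^-+v_i^+),\qquad \Lambda_n=\sum_{i=1}^n\big(\kappa_iv_i^-+(1-\kappa_i)v_i^+\big).
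\]
For $\alpha\in(0,1)$ let $z_n$ be the $\F$-conditional $(1-\alpha)$-quantile of $\sqrt{\Lambda_n}\,|N|$. It depends on the data only and can be simulated.

\begin{theorem}\label{th:main}
Assume Condition \ref{c:basic} with $r=2$ and Condition \ref{c:f}.
\begin{itemize}
\item[(a)] $V_n\pn V$.
\item[(b)] The $L^1$-Wasserstein distance between the $\F$-conditional laws of $\Lambda_n$ and $\Lambda$ tends to zero in probability.
\item[(c)] If \eqref{eq:clt} holds, then for every $A\in\F$ with $A\subset\{V>0\}$,
\[
\P\big(\{\sqrt n\,|U_n-U|\le z_n\}\cap A\big)\to(1-\alpha)\P(A).
\]
\end{itemize}
\end{theorem}

By Example \ref{ex:f}, part (a) covers all three cases of Theorem 3.10 in \cite{vetter}. It does so without his structural assumption on $\sigma$ and without excluding common jumps. The idea of drawing new uniform variables to imitate the limit law is due to \cite{JT09}, who apply it to thresholded jumps and spot volatility estimates for specific statistics.

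\begin{remark}
The reason why one constant fits all regimes can be seen informally.
\begin{itemize}
\item[(i)] Away from jumps, $x_i$ and $x_j$ are nearly independent normal variables with the same covariance. Then $x_i+x_j$ and $x_i-x_j$ are two \emph{independent} copies of an increment over a span $2\De_n$. The square in \eqref{eq:vi} thus has mean $8\De_n^2\rho(c_{t_i})$, and no averaging over many increments is needed to centre it. The weight $w$ halves this mean, so $v_i^\pm$ has mean $\De_n\rho(c_{t_i})$. The random window causes no bias because its weights depend on $x_i$ only and sum to one.
\item[(ii)] If $I_i$ contains a jump at time $s$, then $w=1$ and the square is about $4(\varphi(\De X_s)^\top x_j)^2$. The window now has length of order $\sqrt n$, so $v_i^\pm$ is close to $J_s^\pm$. This length also balances bias and variance in the estimation of $c_{s\pm}$. The neighbours of $i$ do not count the jump again, since for them $w=0$.
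\end{itemize}
\end{remark}

\begin{remark}
Let $RV_n=\sum_i|x_i|^2$. The sum in \eqref{eq:vi} has at most $2+|\xi_i|$ non-zero weights. By the Cauchy--Schwarz inequality, all $v_i^\pm$ together need at most
\[
4n\big(2+\sqrt{RV_n}\big)
\]
evaluations of $f_{2\De_n}$, and $RV_n$ converges in probability.

The unit in which $X$ is measured can be chosen from the data. Replacing $X$ by $X/s$ and $f_h$ by $f_h(s\,\cdot)$ shows that our theorems also hold with $a_l(\xi_i/s)$ in place of $a_l(\xi_i)$, for any fixed $s>0$. Suppose that the quadratic variation is almost surely non-zero, and take for $s$ the smallest integer power of two with $s^2\ge RV_n$. With probability arbitrarily close to one this $s$ lies in a fixed finite set, so the theorems remain valid. The cost is then at most $12n$ evaluations for every sample.

For vector-valued $f_h$, replace the square in \eqref{eq:vi} by an outer product. The resulting matrix is positive semi-definite, and it is consistent by polarization.
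\end{remark}

\subsection{Rates of convergence}

The estimator in the next theorem is the same $V_n$ in all cases.

\begin{theorem}\label{th:rate}
Assume Condition \ref{c:basic} with some $r\in[1,2)$ and Condition \ref{c:vol}.
\begin{itemize}
\item[(a)] Let $f_h(x)=hg(x/\sqrt h)$, where $g$ is even and, for some $\beta\in(0,1]$, $C$ and $q$,
\[
|g(x+y)-g(x)|\le C|y|^\beta(1+|x|)^q\qquad\text{for }|y|\le1.
\]
If $X$ is continuous, then $V_n-V=O_\P(n^{-1/2})$.
\item[(b)] Let $f_h$ be as in (a), and suppose that $|g(x)-g(y)|\le C(1+|x-y|)$ for all $x,y$. Then, with jumps allowed and $V=V^c$, we have $V_n-V=O_\P(n^{r/2-1})$. For $r=1$ this is $O_\P(n^{-1/2})$.
\item[(c)] Let $f_h=f$, where $f$ has a locally Lipschitz gradient and $f(x)=g(x)+O(|x|^{5/2})$ as $x\to0$ for a quadratic form $g$. Then, with jumps allowed and $\varphi=\nabla f$,
\[
V_n-V=O_\P\big(n^{-1/4}+n^{1/2-1/r}\big).
\]
For $r\le4/3$ this is $O_\P(n^{-1/4})$.
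\end{itemize}
\end{theorem}

For power variations, (a) applies to every $p>0$, (b) to $p\le1$, and (c) to $p=2$ and $p\ge5/2$.

\begin{remark}\label{rem:trunc}
For very active jumps a threshold improves the bound. If the summands in \eqref{eq:vi} are multiplied by $\Ind_{\{|x_{i\pm l}|\le\De_n^\varpi\}}$ with $0<\varpi<1/2$, the error in (c) is $O_\P(n^{-1/4}+n^{-\varpi(2-r)})$. A suitable $\varpi$ thus gives $n^{-1/4}$ for every $r<3/2$.
\end{remark}

The rates $n^{-1/2}$ and $n^{-1/4}$ cannot be improved, even in a single model which is known to the statistician. The order $n^{-1/4}$ is familiar from the estimation of spot volatility; compare \cite{JT10} and Section 13.3 of \cite{JP}.

\begin{theorem}\label{th:lower}
Let $B$ and $W$ be one-dimensional Brownian motions and $P$ a standard Poisson process, all independent. Consider either
\begin{itemize}
\item[(a)] $X_t=\int_0^te^{B_s/2}dW_s$, $f_h(x)=h^{1-p/2}|x|^p$ with $p>0$, and $s_n=n^{-1/2}$; or
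\item[(b)] $X_t=\int_0^te^{B_s/2}dW_s+P_t$, $f_h(x)=|x|^p$ with $p\ge2$, and $s_n=n^{-1/4}$.
\end{itemize}
Then there is an $\eta>0$ such that
\[
\liminf_{n\to\infty}\ \inf_{T_n}\ \P(|T_n-V|>\eta s_n)>0,
\]
where the infimum is over all measurable functions $T_n$ of the observations.
\end{theorem}

Both models satisfy Condition \ref{c:basic} with $r=1$ and Condition \ref{c:vol}.

\section{Conclusion}\label{sec:concl}

One formula, evaluated in linear time, estimates the conditional variance and the conditional limit law whether the limit is governed by the volatility, by the jumps or by both. In the three classical regimes it attains the optimal rate, provided that the jump index is at most $4/3$. Knowing the form of $V$ therefore brings no gain in rate there.

Some questions remain. We have not determined the optimal rate for $r\ge3/2$, nor whether the threshold in Remark \ref{rem:trunc} is needed for $4/3<r<3/2$. Our statistics involve one increment at a time. Multipower variations and noisy observations, which \cite{CPTV} treat when jumps do not affect the limit, are not covered. Finally, the results are asymptotic and do not address optimal constants or finite samples.

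\section{Proofs}\label{sec:proofs}

The constants $C$ and $q$ may change from line to line, but they never depend on $n$, $i$ or $l$. By localization \citep[Section 4.4.1]{JP} we assume that $b$ and $\sigma$ are bounded and that $|\delta(s,z)|\le\gamma(z)$, where $\gamma$ is bounded and $\int\gamma^rd\lambda<\infty$. For continuous $X$ we take $\gamma=0$.

For Theorem \ref{th:main} we also assume $|X_t-X_s|\le K$ for all $s,t$. For Theorem \ref{th:rate} we assume instead that $c$ takes values in $\mathcal C=\{\Sigma:K^{-1}I\le\Sigma\le KI\}$ and that
\begin{equation}\label{eq:vol}
\E\Big[\sup_{u\le s}|c_{T+u}-c_T|^2\,\Big|\,\F_T\Big]\le Cs .
\end{equation}
To achieve this, let $\Pi$ be the Euclidean projection onto $\mathcal C$, and let $\tau$ be the minimum of $\tau_m$ and the exit time of $c$ from $\mathcal C$. From time $\tau$ on, replace $\sigma$ by $\Pi(c_\tau)^{1/2}$. The new $c$ is $\Pi(c_{t\wedge\tau})$, and $\Pi$ is bounded and Lipschitz.

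In part (c) of Theorem \ref{th:rate} we multiply $f$ by a smooth compactly supported function which equals one on a large ball. This changes $V_n$ and $V$ only on an event of arbitrarily small probability. We may thus assume that $\nabla f$ is globally Lipschitz and that $|f(x)-g(x)|\le C|x|^{5/2}$ for all $x$. Note that $\nabla f(0)=0$.

\subsection{Proof of Examples \ref{ex:f} and \ref{ex:bias}}

In Example \ref{ex:f} only \eqref{eq:dom} needs an argument. In (b) and (d) it follows from $|\nabla f_h(x)|\le C_K|x|$ for $|x|\le3K$, and in (c) from $|f_h|\le h$. In (a), for $|y|\le2|x|$ and $x\neq0$,
\[
\big||x+y|^p-|x-y|^p\big|\le C|x|^{p-1}|y|\le C(|x||y|)^{p/2}.
\]
The first inequality is the mean value theorem if $|y|\le|x|/2$, and it is trivial otherwise. Now use $h^{1-p/2}u^{p/2}\le h+u$.

For Example \ref{ex:bias}, let $\theta_j$ be the coefficients of $g(x)=|x|^p$ in the orthonormal Hermite basis. They vanish for odd $j$, and $V=\sum_{j\ge2}\theta_j^2$. For independent standard normal $N_1,\dots,N_\ell$, the variable $\bar N=\ell^{-1/2}\sum_mN_m$ has correlation $\ell^{-1/2}$ with each $N_m$. Hence the left-hand side in the example equals
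\begin{align*}
\frac\ell{\ell-1}\E\Big[\Big(g(\bar N)-\frac1\ell\sum_mg(N_m)\Big)^2\Big]
&=\frac\ell{\ell-1}\sum_{j\ge2}\theta_j^2\Big(1+\frac1\ell-2\ell^{-j/2}\Big)\\
&=V+2\sum_{j\ge4}\theta_j^2\,\frac{1-\ell^{1-j/2}}{\ell-1}\ \ge\ V+\frac2\ell\sum_{j\ge4}\theta_j^2 .
\end{align*}
The last sum is positive because $g$ is not a quadratic polynomial. \qed

\subsection{Proof of Theorems \ref{th:main} and \ref{th:rate}}

We fix one of the two signs, drop it from $v_i^\pm$, and write $j=i\pm l$. We split $v_i$ into a diffusive part, a jump part and a remainder. The same splitting serves both theorems.

\subsubsection{A decomposition}

Put
\[
\eps_n=\sqrt{\De_n}+\int\big(\gamma^2\wedge\sqrt{\De_n}\,\gamma\big)\,d\lambda .
\]
Then $\eps_n\to0$ by dominated convergence. Also $\eps_n\le Cn^{r/2-1}$, because the integrand is at most $\gamma^r\De_n^{1-r/2}$. Let
\[
X''_t=\int_0^t\!\!\int_{\{\gamma>\sqrt{\De_n}\}}\delta\,d\mu,\qquad X'=X-X'',\qquad
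\zeta_i=\sqrt n\int_{I_i}\int_{\{\gamma>\sqrt{\De_n}\}}\gamma\,d\mu,
\]
and set
\[
\xi_i'=\sqrt n\,\De_i^nX',\qquad\chi_i=1+|\xi_i'|,\qquad k_i=1+|\xi_i|,\qquad\bar c_i=n\int_{I_i}c_s\,ds .
\]
Outside $\{1,\dots,n\}$ the variables $\zeta_i$, $\xi_i'$ and $\bar c_i$ are zero. We have $|\xi_i-\xi_i'|\le\zeta_i$. Either $\zeta_i=0$ or $\zeta_i>1$, and in the second case we call $i$ \emph{marked}.

The variables $\zeta_1,\dots,\zeta_n$ are independent copies of a compound Poisson variable $\zeta$, and $\zeta_i$ is independent of $\F_{t_{i-1}}$. We have
\begin{equation}\label{eq:zeta}
\E[\zeta]\le\eps_n,\qquad\E[\zeta^2]\le C,\qquad\E[\zeta^s]\le Cn^{s/2-1}\quad(r\le s\le3).
\end{equation}
The first two bounds follow from the formulas for the mean and the variance. The third follows from Mecke's formula:
\[
\E[\zeta^s]=\De_n\int_{\{\gamma>\sqrt{\De_n}\}}\sqrt n\,\gamma\;\E\big[(\zeta+\sqrt n\,\gamma)^{s-1}\big]\,d\lambda\le C\Big(\eps_n+n^{s/2-1}\int\gamma^sd\lambda\Big).
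\]
In particular $\max_i\zeta_i\le(\sum_i\zeta_i^2)^{1/2}=O_\P(\sqrt n)$.

Let $(\G_t)$ be the filtration obtained by adding to $\F_0$ the restriction of $\mu$ to $\R_+\times\{\gamma>\sqrt{\De_n}\}$. All $\zeta_i$ are $\G_0$-measurable. With respect to $(\G_t)$, $W$ is still a Brownian motion and the restriction of $\mu$ to $\R_+\times\{\gamma\le\sqrt{\De_n}\}$ is still a Poisson measure with the same compensator \citep[Proposition 2.1.10]{JP}.

In either filtration, the process $Y_s=\sqrt n(X'_{t_{i-1}+s\De_n}-X'_{t_{i-1}})$, $s\in[0,1]$, is therefore the sum of three terms:
\begin{itemize}
\item a drift with density bounded by $C\eps_n$;
\item a continuous martingale with covariation density $c_{t_{i-1}+s\De_n}$;
\item a purely discontinuous martingale with jumps bounded by one, whose predictable bracket has density at most $\eps_n$.
\end{itemize}
The Burkholder--Davis--Gundy and Kunita inequalities, and the orthogonality of the two martingales, give for all $m\ge1$
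\begin{gather}
\E\Big[\sup_{s\le1}|Y_s|^m\,\Big|\,\G_{t_{i-1}}\Big]\le C_m,\qquad\text{so that}\qquad\E[\chi_i^m|\G_{t_{i-1}}]\le C_m,\label{eq:mom}\\
\E\Big[\Big|\xi_i'-\sqrt n\int_{I_i}\sigma_sdW_s\Big|^2\Big]\le C\eps_n,\qquad
\big|\E[\xi_i'\xi_i'^\top-\bar c_i|\G_{t_{i-1}}]\big|\le C\eps_n.\label{eq:second}
\end{gather}
By \eqref{eq:mom} and H\"older's inequality, any fixed product of powers of $\chi_i$ and $\chi_j$ has bounded $\G_0$-conditional mean. We use this without further comment.

Next, let
\[
H_n(x,y)=w(x,y)\Big(g_{2\De_n}\Big(\frac{x+y}{\sqrt2}\Big)-g_{2\De_n}\Big(\frac{x-y}{\sqrt2}\Big)\Big)^2,
\]
and define $H$ in the same way from $g$. Then $v_i=n^{-1}\sum_la_l(\xi_i)H_n(\xi_i,\xi_j)$. For Theorem \ref{th:main} we redefine $H_n(x,y)=0$ for $|x|>K\sqrt n$, which does not change $v_i$. Since $w(x,y)=0$ for $|y|>2|x|$ and $a_l(x)=0$ for $l\ge|x|+2$, we have in all cases
\begin{equation}\label{eq:H1}
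a_l(x)\big(H_n(x,y)+H(x,y)\big)\le Cl^{-3}(1+|x|)^q .
\end{equation}
In Theorem \ref{th:main} under Condition \ref{c:f}(ii), and in Theorem \ref{th:rate}(c), we also have
\begin{equation}\label{eq:H2}
H_n(x,y)\le C(1+|x|^2|y|^2).
\end{equation}

To control the random windows, put $\pi_l(z)=(z/(z+l))^4$ for $z\ge0$. Comparison with an integral gives
\begin{equation}\label{eq:pi}
\sum_l\pi_l(z)\le\sum_l\pi_l(z)^{1/2}\le z,\qquad\sum_l\sqrt l\,\pi_l(z)\le z^{3/2}.
\end{equation}
For marked $i$ we have
\begin{equation}\label{eq:win}
k_i\le\chi_i+\zeta_i\le2\zeta_i\chi_i,\qquad k_ia_l(\xi_i)\le\Ind_{\{l\le3\zeta_i\chi_i\}}\le C\chi_i^4\pi_l(\zeta_i).
\end{equation}

We now write $v_i=v_i'+v_i''+e_i$, where
\[
v_i'=\frac1n\sum_la_l(\xi_i')H_n(\xi_i',\xi_j'),\qquad
v_i''=\Ind_{\{\zeta_i>0\}}\frac1n\sum_la_l(\xi_i)H_n(\xi_i,\xi_j').
\]
For continuous $X$ we have $v_i''=e_i=0$.

For $\eta>0$ let $\mathcal T$ be the finite set of times in $[0,1]$ at which $\mu$ has an atom with $\gamma(z)>\eta$. Let $\mathcal I$ be the set of $i$ for which $I_i$ meets $\mathcal T$. Put $\omega(\eta)=\int_{\{\gamma\le\eta\}}\gamma^2d\lambda$, which tends to zero with $\eta$. For $i\notin\mathcal I$ only atoms with $\gamma\le\eta$ contribute to $\zeta_i$, so
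\begin{equation}\label{eq:small}
\E\big[\zeta_i^2\Ind_{\{i\notin\mathcal I\}}\big]\le\omega(\eta)+\eps_n^2 .
\end{equation}

\begin{lemma}\label{lem:e}
If \eqref{eq:H2} holds, then $\sum_i|e_i|\pn0$, and $\sum_i|e_i|=O_\P(n^{1/2-1/r})$ for $r<2$. In the situation of Theorem \ref{th:rate}(b), $\sum_i(|e_i|+v_i'')=O_\P(\eps_n)$.
\end{lemma}

\begin{proof}
Consider the $l$-th summand of $ne_i$. It vanishes if neither $i$ nor $j$ is marked. If only $j$ is marked, it equals $a_l(\xi_i')(H_n(\xi_i',\xi_j)-H_n(\xi_i',\xi_j'))$. If only $i$ is marked, it equals $-a_l(\xi_i')H_n(\xi_i',\xi_j')$. If both are marked, it equals this last expression plus
\begin{equation}\label{eq:both}
a_l(\xi_i)\big(H_n(\xi_i,\xi_j)-H_n(\xi_i,\xi_j')\big).
\end{equation}
By \eqref{eq:H1}, all terms other than \eqref{eq:both} are bounded by $Cl^{-3}\chi_i^q(\zeta_i+\zeta_j)$. Their contribution to $\sum_i|e_i|$ has mean at most $C\eps_n$.

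Under \eqref{eq:H2}, the bounds \eqref{eq:win} show that \eqref{eq:both} is in absolute value at most
\[
Ca_l(\xi_i)k_i^2\zeta_j^2\chi_j^2\le C\chi_i^5\chi_j^2\,\zeta_i\pi_l(\zeta_i)\zeta_j^2 .
\]
The contribution of these terms thus has $\G_0$-conditional mean at most $CR_n$, where
\[
R_n=\frac1n\sum_i\sum_l\zeta_i\pi_l(\zeta_i)\zeta_j^2 .
\]
By the conditional Markov inequality it suffices to bound $R_n$ in probability.

Let $r<2$. Subadditivity of $u\mapsto u^{r/2}$, independence, \eqref{eq:pi} and \eqref{eq:zeta} give
\[
\E[R_n^{r/2}]\le n^{1-r/2}\,\E[\zeta^{1+r/2}]\,\E[\zeta^r]\le Cn^{r/4-1/2}.
\]
Hence $R_n=O_\P(n^{1/2-1/r})$. This bound dominates $\eps_n$, since $r\ge1$.

Let $r=2$. By independence and \eqref{eq:small}, the terms of $R_n$ with $i\notin\mathcal I$ or $j\notin\mathcal I$ have total mean at most $C(\omega(\eta)+\eps_n^2)$. There are at most $|\mathcal T|^2$ other terms. For these, $l/n$ is almost surely bounded away from zero for large $n$, so each is at most $n^{-1}l^{-4}\max_i\zeta_i^7=O_\P(n^{-3/2})$. Letting $n\to\infty$ and then $\eta\to0$ gives $R_n\pn0$.

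In the situation of Theorem \ref{th:rate}(b),
\[
H_n(x,y)\le C(1+|y|)^2\Ind_{\{|y|\le2|x|\}}\le C(1+|x|)(1+|y|).
\]
For marked $i$, both $a_l(\xi_i)H_n(\xi_i,\xi_j)$ and $a_l(\xi_i)H_n(\xi_i,\xi_j')$ are therefore at most $C\chi_i^4\pi_l(\zeta_i)(\chi_j+\zeta_j)$. The sum of this bound over $l$ has mean at most $C\E[\zeta](1+\E[\zeta])\le C\eps_n$. This controls both \eqref{eq:both} and $v_i''$.
\end{proof}

\subsubsection{The diffusive part}

Since $g$ need not be differentiable and $\sigma$ may jump, we obtain the rate from a weak approximation. The argument through the heat equation is familiar from the analysis of Euler schemes; see \cite{MP}. For fixed $\beta$ and $q$, let $\|\phi\|$ be the smallest $L$ such that
\[
|\phi(z)|\le L(1+|z|)^q,\qquad|\phi(z+v)-\phi(z)|\le L|v|^\beta(1+|z|)^q\quad\text{for }|v|\le1 .
\]

\begin{lemma}\label{lem:weak}
In the setting of Theorem \ref{th:rate}, for $\phi:\R^d\to\R$ with $\|\phi\|<\infty$, $\Sigma\in\mathcal C$ and $1\le i\le n$,
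\[
\big|\E[\phi(\xi_i')|\F_{t_{i-1}}]-\E[\phi(\Sigma^{1/2}N)]\big|\le C\|\phi\|\big(\eps_n+|c_{t_{i-1}}-\Sigma|\big).
\]
\end{lemma}

\begin{proof}
Let $u(s,y)=\E[\phi(y+\sqrt{1-s}\,\Sigma^{1/2}N)]$. This function is continuous, it is smooth for $s<1$, and $\partial_su+\frac12\langle\Sigma,\nabla^2u\rangle=0$. For all $v$ we have
\[
|\phi(y+v)-\phi(y)|\le C\|\phi\||v|^\beta(1+|y|)^q(1+|v|)^q .
\]
Derivatives of the Gaussian density integrate to zero, so we may subtract $\phi(y)$ after differentiating the density. This gives
\[
|\nabla u(s,y)|+|\nabla^2u(s,y)|\le C\|\phi\|(1-s)^{\beta/2-1}(1+|y|)^q .
\]
Apply It\^o's formula to $u(s,Y_s)$ on $[0,t]$ with $t<1$. The local martingales are martingales by \eqref{eq:mom}. We bound the compensator of the jumps by Taylor's formula, using that the jumps of $Y$ are at most one. Then $|\E[u(t,Y_t)|\F_{t_{i-1}}]-u(0,0)|$ is at most
\[
C\|\phi\|\int_0^1(1-s)^{\beta/2-1}\,\E\big[(\eps_n+|c_{t_{i-1}+s\De_n}-\Sigma|)(1+|Y_s|)^q\,\big|\,\F_{t_{i-1}}\big]\,ds .
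\]
By the Cauchy--Schwarz inequality, \eqref{eq:vol} and \eqref{eq:mom}, this is bounded as claimed. Finally let $t\to1$, noting that $Y$ almost surely does not jump at time one.
\end{proof}

Below, $\phi$ depends continuously on a parameter. Using a regular conditional distribution and a countable dense set of parameters, we may insert $\F_{t_{i-1}}$-measurable values for this parameter and for $\Sigma$.

\begin{lemma}\label{lem:diff}
In the setting of Theorem \ref{th:main}, $\sum_iv_i'\pn V^c$ and $\sum_i(v_i')^2\pn0$. In the setting of Theorem \ref{th:rate}, $\sum_iv_i'-V^c$ is $O_\P(\eps_n)$ in cases (a) and (b), and $O_\P(\eps_n+n^{-1/4})$ in case (c).
\end{lemma}

\begin{proof}
By \eqref{eq:H1}, $v_i'\le C\chi_i^q/n$. This proves the claim on the squares.

\emph{Step 1: replacing $H_n$ by $H$.} In Theorem \ref{th:main}, $H_n\to H$ locally uniformly. By \eqref{eq:mom} and \eqref{eq:H1}, $\E[a_l(\xi_i')|H_n-H|(\xi_i',\xi_j')]$ is at most $Cl^{-3}$, and it tends to zero uniformly in $i$. So the replacement costs $o_\P(1)$. In Theorem \ref{th:rate}(a) and (b), $H_n=H$. In (c), $|g_h(x)-g(x)|\le Ch^{1/4}|x|^{5/2}$. Hence $|H_n-H|(x,y)\le Cn^{-1/4}(1+|x|)^5$, and the replacement costs $O_\P(n^{-1/4})$.

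Let $\Phi_l(x,y)=a_l(x)H(x,y)$ for the sign $+$, and $\Phi_l(x,y)=a_l(y)H(y,x)$ for the sign $-$. As $H(x,0)=0$, it remains to study
\begin{equation}\label{eq:Phi}
\sum_l\frac1n\sum_{i=1}^{n-l}\Phi_l(\xi_i',\xi_{i+l}').
\end{equation}

\emph{Step 2: the Gaussian mean.} Write $H=wD^2$, with $D(x,y)=g(\frac{x+y}{\sqrt2})-g(\frac{x-y}{\sqrt2})$. Since $g$ is even, $D$ is symmetric. Put $\rho_l(\Sigma)=\E[\Phi_l(\Sigma^{1/2}N,\Sigma^{1/2}N')]$. From $\sum_la_l=1$ and $w(x,y)+w(y,x)=1$ we obtain
\[
\sum_l\rho_l(\Sigma)=\tfrac12\E\big[D(\Sigma^{1/2}N,\Sigma^{1/2}N')^2\big]=\rho(\Sigma),
\]
because $(N+N')/\sqrt2$ and $(N-N')/\sqrt2$ are independent and standard normal. As $\rho_l(c_t)\le Cl^{-3}$, it follows that
\[
\sum_l\frac1n\sum_{i=1}^{n-l}\rho_l(c_{t_{i-1}})=\frac1n\sum_{i=1}^n\rho(c_{t_{i-1}})+O(n^{-1}).
\]
The Riemann sum converges to $V^c$ because $\rho$ is continuous. In Theorem \ref{th:rate} its error is $O_\P(n^{-1/2})$, by \eqref{eq:vol} and because $\rho$ is smooth on the positive definite matrices.

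\emph{Step 3: fluctuations.} For fixed $l$, centre each $\Phi_l(\xi_i',\xi'_{i+l})$ at its $\F_{t_{i-1}}$-conditional mean. The centred variables have $L^2$-norm at most $Cl^{-3}$, and two of them are orthogonal if their indices differ by more than $l$. Their contribution to \eqref{eq:Phi} has $L^2$-norm at most $C\sum_ll^{-3}\sqrt{l/n}\le Cn^{-1/2}$. We are left with $\sum_l\mathcal E_l$, where
\[
\mathcal E_l=\frac1n\sum_{i=1}^{n-l}\E\Big|\E[\Phi_l(\xi_i',\xi_{i+l}')|\F_{t_{i-1}}]-\rho_l(c_{t_{i-1}})\Big|\le Cl^{-3}.
\]

\emph{Step 4: consistency.} Fix $l$ and put $Z_i=\sqrt n(\sigma_{t_{i-1}}\De_i^nW,\sigma_{t_{i-1}}\De_{i+l}^nW)$. Then $\E[\Phi_l(Z_i)|\F_{t_{i-1}}]=\rho_l(c_{t_{i-1}})$. By \eqref{eq:second}, and since $\sigma$ is bounded and c\`adl\`ag,
\[
\frac1n\sum_{i=1}^{n-l}\E\big[|(\xi_i',\xi'_{i+l})-Z_i|^2\big]\le C\eps_n+C\int_0^1\E\Big[\sup_{|u-s|\le(l+1)\De_n}|\sigma_u-\sigma_s|^2\Big]ds\to0 .
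\]
The function $\Phi_l$ is continuous, also at the origin because $D(0,0)=0$, and it has polynomial growth. All moments of its arguments are bounded. Hence $\mathcal E_l\to0$, and $\sum_l\mathcal E_l\to0$ by dominated convergence.

\emph{Step 5: the rate.} In case (c) take $\beta=1$. We claim that $\|\Phi_l\|\le Cl^{-3}$ for $q$ large enough. We have $\|D\|<\infty$ and $|D(z)|\le C|z|^\beta(1+|z|)^q$ for $z\in\R^{2d}$. The function $w$ is bounded, homogeneous of degree zero and Lipschitz on the unit sphere. So for $z\ne0$,
\[
|w(z+v)-w(z)|\le C\big(1\wedge|v|/|z|\big)\le C|v|^\beta|z|^{-\beta}.
\]
It follows that $\|wD\|<\infty$, and then that $\|H\|<\infty$ for a larger $q$. The $a_l$ are bounded and Lipschitz, uniformly in $l$. If $|z|\le l-3$ and $|v|\le1$, then $\Phi_l(z)=\Phi_l(z+v)=0$. Otherwise $1\le l^{-3}(3+|z|)^3$. Increasing $q$ by three proves the claim.

Now apply Lemma \ref{lem:weak} twice with $\Sigma=c_{t_{i-1}}$. First use it on $I_{i+l}$ for $\Phi_l(\xi_i',\cdot)$, whose norm is at most $Cl^{-3}\chi_i^q$. Then use it on $I_i$ for the function $x\mapsto\int\Phi_l(x,y)\,\mathcal N(0,\Sigma)(dy)$, whose norm is at most $Cl^{-3}$. With \eqref{eq:vol} this gives
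\[
\mathcal E_l\le Cl^{-3}\max_i\E\big[\chi_i^q(\eps_n+|c_{t_{i+l-1}}-c_{t_{i-1}}|)\big]\le Cl^{-3}\big(\eps_n+\sqrt{l/n}\big).
\]
Hence $\sum_l\mathcal E_l\le C\eps_n$.
\end{proof}

\subsubsection{Local averages}

The length of a window depends on the size of a jump, which may in turn depend on the increments in that window. We handle this by a maximal inequality. Put
\[
\hat c_i=\sum_la_l(\xi_i)\,\xi_j'\xi_j'^\top,\qquad\tilde c_i=\sum_la_l(\xi_i)\,\bar c_j .
\]

\begin{lemma}\label{lem:loc}
We have
\[
\E\Big[\sum_{i\ \mathrm{marked}}|x_i|^2|\hat c_i-\tilde c_i|\Big]\le C\big(\E[\zeta^{3/2}]+\eps_n\big).
\]
The right-hand side tends to zero, and it is at most $C(n^{-1/4}+n^{r/2-1})$.
\end{lemma}

\begin{proof}
Let $Q_j$ be $\xi_j'\xi_j'^\top-\bar c_j$ minus its $\G_{t_{j-1}}$-conditional mean, with $Q_j=0$ outside $\{1,\dots,n\}$. By \eqref{eq:second},
\[
|\hat c_i-\tilde c_i|\le\Big|\sum_la_l(\xi_i)Q_j\Big|+C\eps_n .
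\]
Fix $i$ and let $M(L)=\max_{m\le L}|\sum_{l\le m}Q_{i\pm l}|$. Doob's inequality gives $\E[M(L)^2|\G_0]\le CL$ for $\G_0$-measurable $L\ge1$. For the sign $-$, note that each partial sum is a difference of two values of the martingale which starts at index $i-\lfloor L\rfloor$.

The sum $k_i\sum_la_l(\xi_i)Q_j$ is a convex combination of the partial sums with $\lfloor k_i\rfloor$ and $\lfloor k_i\rfloor+1$ terms. For marked $i$, \eqref{eq:win} therefore gives
\[
k_i^2\Big|\sum_la_l(\xi_i)Q_j\Big|\le2\zeta_i\chi_iM(3\zeta_i\chi_i)\le\sum_{m\ge1}4m\zeta_i\,M(6m\zeta_i)\,\Ind_{\{m\le\chi_i<m+1\}} .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:mom}, the $\G_0$-conditional mean of the right-hand side is at most
\[
C\zeta_i^{3/2}\sum_mm^{3/2}\,\P(\chi_i\ge m|\G_0)^{1/2}\le C\zeta_i^{3/2}.
\]
Since $|x_i|^2\le k_i^2/n$ and $\E[k_i^2]\le C$, the first claim follows. The other two follow from \eqref{eq:zeta}, because $\E[\zeta^{3/2}]\le(\E[\zeta]\E[\zeta^2])^{1/2}$ and $\zeta^{3/2}\le\zeta^{r\vee(3/2)}$.
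\end{proof}

\subsubsection{Proof of Theorem \ref{th:main}}

Fix $\eta>0$ and let $\sqrt{\De_n}<\eta$. For $T\in\mathcal T$ the index $i(T)=\lceil nT\rceil$ is marked and $\G_0$-measurable. We first show that, for each of these finitely many times,
\begin{equation}\label{eq:atom}
v''_{i(T)}\pn J_T^\pm .
\end{equation}
For continuous $X$ the set $\mathcal T$ is empty, so we may assume Condition \ref{c:f}(ii). Write $i=i(T)$. Almost surely $0<T<1$ and $x_i\to\De X_T$. By \eqref{eq:H2} and \eqref{eq:win}, every marked index satisfies
\begin{equation}\label{eq:v2}
v_i''\le C\,\frac{k_i}n\sum_l\chi_i^4\chi_j^2\,\pi_l(\zeta_i).
\end{equation}
The sum has $\G_0$-conditional mean at most $C\zeta_i$, so it is $O_\P(\sqrt n)$. On $\{\De X_T=0\}$ we have $k_i=o(\sqrt n)$, and \eqref{eq:atom} follows on this set.

On $\{\De X_T\ne0\}$, the window covers a time span $O(n^{-1/2})$ on one side of $T$. Thus $\tilde c_i\to c_{T\pm}$, and Lemma \ref{lem:loc} gives $\hat c_i\pn c_{T\pm}$. By \eqref{eq:mom}, $\max_j|\De_j^nX'|\pn0$. So with probability tending to one, $w(\xi_i,\xi_j')=1$ for all $j$. The locally uniform convergence of $\nabla f_h$ gives, uniformly in $j$,
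\[
f_{2\De_n}(x_i+\De_j^nX')-f_{2\De_n}(x_i-\De_j^nX')=2\big(\varphi(\De X_T)+o_\P(1)\big)^\top\De_j^nX' .
\]
Hence $v_i''=\varphi(\De X_T)^\top\hat c_i\,\varphi(\De X_T)+o_\P(1)\operatorname{tr}\hat c_i$, which proves \eqref{eq:atom}.

For the small jumps, \eqref{eq:v2} and \eqref{eq:win} give $\E[v_i''|\G_0]\le C\zeta_i^2/n$. Together with \eqref{eq:small} and $J_s^\pm\le C|\De X_s|^2$, this yields
\begin{equation}\label{eq:rest}
\E\Big[\sum_{i\notin\mathcal I}v_i''+\sum_{s\le1,\,s\notin\mathcal T}J_s^\pm\Big]\le C\big(\omega(\eta)+\eps_n^2\big).
\end{equation}

With probability tending to one, the indices $i(T)$ are distinct. On this event we couple $\Lambda_n$ and $\Lambda$, conditionally on $\F$, by using the same uniform variable for the index $i(T)$ and for the time $T$. The conditional variance of $\sum_i\kappa_iv_i'$ is $\frac1{12}\sum_i(v_i')^2$. So the Wasserstein distance in (b) is at most the sum, over both signs, of
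\[
\Big|\sum_iv_i'-V^c\Big|+\Big(\sum_i(v_i')^2\Big)^{1/2}+\sum_i|e_i|+\sum_{T\in\mathcal T}|v''_{i(T)}-J_T^\pm|+\sum_{i\notin\mathcal I}v_i''+\sum_{s\le1,\,s\notin\mathcal T}J_s^\pm .
\]
The first four terms tend to zero in probability by Lemmas \ref{lem:e} and \ref{lem:diff} and by \eqref{eq:atom}. The last two are controlled by \eqref{eq:rest}. Letting $n\to\infty$ and then $\eta\to0$ proves (b). Part (a) follows because $V_n$ and $V$ are the conditional means of $\Lambda_n$ and $\Lambda$.

For (c), note that $\Lambda>0$ almost surely on $\{V>0\}$. On this set the conditional distribution function of $\sqrt\Lambda|N|$ is continuous, vanishes at zero and is strictly increasing on $[0,\infty)$. Let $z$ be its $(1-\alpha)$-quantile. Applying (b) along almost surely convergent subsequences gives $z_n\Ind_A\pn z\Ind_A$. By stable convergence, $(\sqrt n(U_n-U),z_n\Ind_A,\Ind_A)$ converges in law to $(\sqrt\Lambda N,z\Ind_A,\Ind_A)$. The event $\{\sqrt\Lambda|N|=z\}\cap A$ has probability zero, and (c) follows. \qed

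\subsubsection{Proof of Theorem \ref{th:rate} and Remark \ref{rem:trunc}}

In (a) we have $v_i=v_i'$ and $\eps_n=n^{-1/2}$, so Lemma \ref{lem:diff} gives the result. Part (b) follows from Lemmas \ref{lem:e} and \ref{lem:diff}. For (c), by the same lemmas and since $n^{r/2-1}\le n^{1/2-1/r}$, it suffices to prove
\begin{equation}\label{eq:goal}
\sum_iv_i''-\sum_{s\le1}J_s^\pm=O_\P\big(n^{-1/4}+n^{r/2-1}\big).
\end{equation}
Put $\psi=\nabla f\,\nabla f^\top$, so that $J_s^\pm=\langle\psi(\De X_s),c_{s\pm}\rangle$. We have $|\psi(x)|\le C|x|^2$ and
\begin{equation}\label{eq:psi}
|\psi(x+y)-\psi(x)|\le C|y|(|x|+|y|),\qquad|\psi(x+y)-\psi(x)-\psi(y)|\le C|x||y| .
\end{equation}
The second bound follows from the first, since by symmetry we may assume $|y|\le|x|$.

\emph{Step 1: linearization.} For all $x$ and $y$,
\[
\big|H_n(x,y)-n\big(\nabla f(x/\sqrt n)^\top y\big)^2\big|\le C|x||y|^3 .
\]
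Indeed, if $0<|y|\le|x|/2$, then $w=1$ and the difference which is squared in $H_n$ equals $\sqrt n\,\nabla f(x/\sqrt n)^\top y+O(|y|^2)$. If $|y|>|x|/2$, both terms are at most $C|x|^2|y|^2$. For marked $i$, \eqref{eq:win} now gives
\[
|v_i''-\langle\psi(x_i),\hat c_i\rangle|\le\frac Cn\sum_l\chi_i^4\chi_j^3\,\pi_l(\zeta_i).
\]
The sum of these errors has mean at most $C\eps_n$. By Lemma \ref{lem:loc} we may also replace $\hat c_i$ by $\tilde c_i$, within the error allowed in \eqref{eq:goal}.

\emph{Step 2: freezing the volatility.} Let $c_i^*=c_{t_i}$ for the sign $+$ and $c_i^*=c_{t_{i-1}}$ for the sign $-$. By \eqref{eq:win},
\[
\sum_{i\text{ marked}}|\psi(x_i)||\tilde c_i-c_i^*|\le\frac Cn\sum_i\sum_lA_{i,l}|\bar c_j-c_i^*|,\qquad A_{i,l}=\chi_i^5\zeta_i\pi_l(\zeta_i).
\]
The variable $A_{i,l}$ is $\F_{t_i}$-measurable. Conditioning first on $\G_{t_{i-1}}$ shows that $\E[A_{i,l}|\F_{t_{i-1}}]\le C\E[\zeta\pi_l(\zeta)]$. Now condition on $\F_{t_i}$ for the sign $+$ and on $\F_{t_{i-1}}$ for the sign $-$. By \eqref{eq:vol},
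\[
\E\big[A_{i,l}|\bar c_j-c_i^*|\big]\le C\sqrt{l/n}\;\E[\zeta\pi_l(\zeta)]\qquad\text{if }1\le j\le n.
\]
For each $l$ there are at most $l\wedge n\le\sqrt{ln}$ other indices $i$, and for these the bound holds without the factor $\sqrt{l/n}$. By \eqref{eq:pi} and \eqref{eq:zeta}, the total error has mean at most
\[
Cn^{-1/2}\sum_l\sqrt l\;\E[\zeta\pi_l(\zeta)]\le Cn^{-1/2}\,\E[\zeta^{5/2}]\le Cn^{-1/4}.
\]

\emph{Step 3: from increments to jumps.} We are left with $\sum_{i\text{ marked}}\langle\psi(x_i),c_i^*\rangle$. For marked $i$, \eqref{eq:psi} gives $|\psi(x_i)-\psi(\De_i^nX'')|\le C\chi_i^2\zeta_i/n$. Iterating the second bound in \eqref{eq:psi} gives
\[
\Big|\psi(\De_i^nX'')-\sum_{s\in I_i}\psi(\De X_s'')\Big|\le C\sum_{s,t\in I_i,\,s\ne t}|\De X_s''||\De X_t''| .
\]
Since $|\delta|\le\gamma$, the second factorial moment formula for Poisson measures bounds the mean of the right-hand side by $C\E[\zeta]^2/n$. Moreover $\E[\sum_{s\le1}|\psi(\De X'_s)|]\le C\eps_n$, and $X'$ and $X''$ have no common jumps. Therefore
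\[
\sum_{i\text{ marked}}\langle\psi(x_i),c_i^*\rangle=\sum_{i=1}^n\sum_{s\in I_i}\langle\psi(\De X_s),c_i^*\rangle+O_\P(\eps_n).
\]
The double sum differs from $\sum_sJ_s^\pm$ by at most $C\sum_i\sum_{s\in I_i}|\De X_s|^2|c_i^*-c_{s\pm}|$, and this has mean at most $Cn^{-1/2}$. For the sign $-$, the factor $|c_{t_{i-1}}-c_{s-}|$ is predictable, and we use the compensation formula and \eqref{eq:vol}. For the sign $+$, we apply \eqref{eq:vol} at stopping times which exhaust the jumps, and use $\E[\sum_{s\le1}|\De X_s|^2]\le C$. This proves \eqref{eq:goal} and the theorem.

For Remark \ref{rem:trunc}, put $u_n=n^{1/2-\varpi}$ and keep the definitions of $v_i'$ and $v_i''$. By \eqref{eq:mom}, the event $\{\max_j|\xi_j'|\le u_n\}$ has probability tending to one. On it, the threshold only affects summands with marked $j$. The pointwise bounds in the proof of Lemma \ref{lem:e} remain valid there, with $\zeta_j^2$ replaced by $(\zeta_j\wedge u_n)^2$. The new $R_n$ has mean at most $\E[\zeta^2]\,u_n^{2-r}\,\E[\zeta^r]\le Cn^{-\varpi(2-r)}$. This dominates $n^{r/2-1}$, and the rest of the proof is unchanged. \qed

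\subsection{Proof of Theorem \ref{th:lower}}

In case (b) we condition on a path of $P$ which has exactly one jump in $[0,1]$, at a time $S\in[1/4,3/4]$. These paths have positive probability, and our bound will not depend on $S$. In both cases $V=V(B)$ is then a functional of $B$. For $n>16$ let
\[
u(t)=n^{-1/2}\,t\quad\text{in (a)},\qquad u(t)=n^{-1/4}\big(1-\sqrt n\,|t-S|\big)^+\quad\text{in (b)}.
\]
Then $u\ge0$, $u(0)=0$, $\int_0^1u'(t)^2dt\le2$ and $\sum_i\sup_{I_i}u^2\le3$.

Let $\mathbf x=(x_1,\dots,x_n)$. Let $\P_0$ be the law of $(B,\mathbf x)$ and $\P_1$ the law of $(B+u,\mathbf x)$. By the Cameron--Martin theorem, the Kullback--Leibler divergence between the first marginals is $\frac12\int u'^2\le1$.

Given that the first coordinate equals $\theta$, the $x_i$ are independent and normal under both laws, with the same means. Their variances are $\int_{I_i}e^{\theta}$ under $\P_0$ and $\int_{I_i}e^{\theta-u}$ under $\P_1$. The ratio of the second to the first is $e^{-y}$ for some $0\le y\le\sup_{I_i}u$. So the $i$-th coordinate contributes $\frac12(e^{-y}-1+y)\le y^2/4$ to the divergence. By the chain rule, $\mathrm{KL}(\P_1\|\P_0)\le2$. The Bretagnolle--Huber inequality \citep[Lemma 2.6]{tsy} then gives, for every event $A$,
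\[
\P_0(A)+\P_1(A^c)\ge\tfrac12e^{-\mathrm{KL}(\P_1\|\P_0)}\ge\tfrac12e^{-2}.
\]

Take $A=\{(\theta,\mathbf y):|T_n(\mathbf y)-V(\theta)|>\eta s_n\}$. By the triangle inequality,
\[
\P_1(A^c)=\P\big(|T_n(\mathbf x)-V(B+u)|\le\eta s_n\big)\le\P_0(A)+\P\big(V(B+u)-V(B)\le2\eta s_n\big).
\]
In (a) we have $V(B)=\Var(|N|^p)\int_0^1e^{pB_t}dt$. In (b) we have $V(B)=p^2e^{B_S}+2\cdot\Ind_{\{p=2\}}\int_0^1e^{2B_t}dt$. Hence $V(B+u)-V(B)\ge s_nZ$, where
\[
Z=\tfrac p2\Var(|N|^p)\min_{t\le1}e^{pB_t}\quad\text{in (a)},\qquad Z=p^2\min_{t\le1}e^{B_t}\quad\text{in (b)}.
\]
The variable $Z$ is positive and depends on neither $n$ nor $S$. Choose $\eta$ with $\P(Z\le2\eta)\le e^{-2}/4$. Then $\P_0(A)\ge e^{-2}/8$ for every $T_n$. In case (b) it remains to integrate over the paths of $P$. \qed

\end{document}
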